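\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\MSpec}{MSpec}
\DeclareMathOperator{\Id}{Id}

\title[The Equivariant Tamagawa Number Formula by Truncation]
{The Equivariant Tamagawa Number Formula for $t$-Modules by Finite Truncation}
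\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K/F$ be an abelian extension of global function fields, whose Galois group
$G$ may have order divisible by the characteristic, and let $E$ be a $t$-module
over the ring of integers of $F$. Green and Popescu expressed the
Euler-completed special value $\Theta_{K/F}^{E,\cM}(0)$ as a quotient of two
$G$-equivariant volumes. We give a short proof of their formula in which every
determinant is that of a finite matrix. Truncating the action of $t$ on
$E(K_\infty)/E(\cM)$ after $m$ digits produces a square matrix over $\F_q[G]$.
We show that each side of the formula is the limit of the normalized
characteristic polynomials of these matrices. One lemma of linear algebra
computes both limits, and the convergence of the Euler product comes out of the
same computation.
\end{abstract}

\maketitle

\section{Introduction}

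\subsection{The arithmetic data}\label{S:data}
Let $q$ be a power of a prime $p$, and put $A=\F_q[t]$, $k=\F_q(t)$ and
$k_\infty=\F_q((t^{-1}))$. We are given a finite separable extension $F/k$ and
a finite abelian extension $K/F$ with group $G$. Write $\cO_F\subseteq\cO_K$
for their rings of integers over $A$, put $K_\infty=K\otimes_kk_\infty$, and
let $\tau$ be the map $x\mapsto x^q$. Our coefficient ring is
\[
R=\F_q[G],\qquad\text{so that}\qquad A[G]=R[t],\quad k_\infty[G]=R((t^{-1})).
\]

\begin{definition}[\cite{FGHP}]\label{D:taming}
An $\cO_F[G]$-submodule $\cM\subseteq\cO_K$ is a \emph{taming module} if
\begin{enumerate}
\item it is $\cO_F[G]$-projective, stable under $\tau$, and of finite index in
$\cO_K$;
\item $\cO_K/\cM$ is supported at primes that ramify wildly in $K/F$.
\end{enumerate}
\end{definition}

Throughout, $\cM$ is any submodule satisfying (1). We never use (2).

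A finitely generated projective module of constant rank over $R[t]$, or over a
finite commutative ring, is free. Indeed, modulo its nilradical such a ring is
a finite product of principal ideal domains, and bases lift by Nakayama's
lemma. The normal basis theorem gives $k\otimes_A\cM=K\simeq F[G]$, so $\cM$
has constant rank one over $\cO_F[G]$. Hence
$\cM/\ff\cM\simeq(\cO_F/\ff)[G]$ is $R$-free for each nonzero ideal
$\ff\subseteq\cO_F$.

\subsection{The $t$-module and its coordinates}
Let $E$ be a $t$-module of dimension $n$ over $\cO_F$, not necessarily abelian.
It is determined by a twisted polynomial
\[
\phi=\phi_E(t)=\partial+M_1\tau+\dots+M_\ell\tau^\ell,
\qquad \partial,M_i\in\Mat_n(\cO_F),
\]
in which $\nu=\partial-t\Id_n$ is nilpotent. For an
$\cO_F\{\tau\}[G]$-module $Y$, the symbols $E(Y)$ and $\Lie_E(Y)$ stand for the
$R$-module $Y^n$ with $t$ acting as $\phi$ and as $\partial$, respectively. Put
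\[
V=\Lie_E(K_\infty),\qquad L=\Lie_E(\cM),\qquad \ff L=\Lie_E(\ff\cM),
\qquad d=n[F:k].
\]
By Anderson \cite[\S2.1]{And86} (see also \cite[\S5.9]{Goss}), there is a
unique formal series
\begin{equation}\label{E:exp}
\Exp_E=\sum_{i\geq0}e_i\tau^i,\quad e_0=\Id_n,\quad e_i\in\Mat_n(F),
\qquad\text{with}\quad \Exp_E\,\partial=\phi\,\Exp_E,
\end{equation}
and it is entire at each infinite place. It therefore defines a continuous
$A[G]$-linear map $V\to E(K_\infty)$.

\begin{lemma}\label{L:coordinates}
The $A[G]$-module $L$ is free of rank $d$, and $V=k_\infty\otimes_AL$. Under
the identification $V=R((t^{-1}))^d$ given by a basis of $L$, the norm
$q^{\deg_t}$ is equivalent to the sup norm $\|\cdot\|$ of $K_\infty^n$.
\end{lemma}

\begin{proof}
Let $J_i\subseteq\cO_F^n$ be the kernel of $\nu^i$, and filter $L$ by the
submodules $J_i\otimes_{\cO_F}\cM$. On the graded pieces
$(J_i/J_{i-1})\otimes_{\cO_F}\cM$ the operator $\partial$ is the scalar $t$.
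As $J_i/J_{i-1}$ is torsion-free, each piece is projective over $\cO_F[G]$,
hence over $A[G]$. It has constant rank because $K\simeq k[G]^{[F:k]}$. So the
pieces are free, and $L$ is free of rank $d$.

Take a power $Q\geq n$ of $p$, so that $\partial^Q=t^Q\Id_n$. Then
\[
k_\infty\otimes_AL=\F_q((t^{-Q}))\otimes_{\F_q[t^Q]}\cM^n=K_\infty^n .
\]
Both norms are norms on this finite-dimensional vector space over the complete
field $\F_q((t^{-Q}))$, so they are equivalent.
\end{proof}

We fix a basis of $L$. From now on $V=R((t^{-1}))^d$ and $L=R[t]^d$, and
\emph{multiplication by $t$ on $V$ means $\partial$}. For $m\geq0$, put
\[
L_m=t^{-m}R[t]^d,\qquad U_m=t^{-m-1}R[[t^{-1}]]^d,\qquad\text{so that}\quad
V=L_m\oplus U_m.
\]
The projection $\pi_m\colon V\to L_m$ discards all digits after that of
$t^{-m}$. Since $U_m\cap L=0$, we also regard $U_m$ as a submodule of
$V/\ff L$. The following estimate is all the analysis we need.

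\begin{lemma}\label{L:small}
Let $\eta=\sum_{i\geq1}\eta_i\tau^i$, with $\eta_i\in\Mat_n(F)$, be entire at
each infinite place, and let $c\geq0$. Then $\eta(U_m)\subseteq U_{m+c}$ for
$m\gg0$. In particular, for $m\gg0$ we have $\phi(U_m)\subseteq U_{m-1}$, and
$\Exp_E$ maps $U_m$ bijectively onto itself.
\end{lemma}

\begin{proof}
The $\eta_i$ are bounded, so $\|\eta(x)\|=O(\|x\|^2)$ as $x\to0$. The first
claim follows by equivalence of norms. Apply it to $\phi-\partial$ and to
$\Exp_E-1$. The inverse of $\Exp_E$ on $U_m$ is the convergent series
$\sum_{j\geq0}(1-\Exp_E)^j$.
\end{proof}

\subsection{The special $L$-value}
Write $R$ as a product of local rings $R_i$. A unit of $R((t^{-1}))$ is
\emph{monic} if its $i$-th component lies in $t^{\Z}(1+t^{-1}R_i[[t^{-1}]])$
for every $i$. By Weierstrass preparation, every unit $x$ of $R((t^{-1}))$ is
uniquely the product of a monic element $x^+$ and a unit of $R[t]$
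\cite[Appendix]{FGHP}.

For a finite, $R$-projective $A[G]$-module $B$, let $|B|_G\in R[t]$ be the
characteristic polynomial of $t$ on $B$. This is the monic generator of
$\Fitt^0_{A[G]}B$, and it is multiplicative in short exact sequences. If $B$ is
$R$-free of rank $r$ and $t$ acts on it as $\psi$, then
\begin{equation}\label{E:size}
|B|_G=t^r\det(1-Z\psi\mid B)\big|_{Z=t^{-1}}.
\end{equation}

\begin{definition}[\cite{GP}]
The special value attached to $(K/F,E,\cM)$ is the Euler product
\[
\Theta_{K/F}^{E,\cM}(0)=\prod_{v\in\MSpec(\cO_F)}
\frac{|\Lie_E(\cM/v\cM)|_G}{|E(\cM/v\cM)|_G}.
\]
\end{definition}

Its factors lie in $1+t^{-1}R[[t^{-1}]]$. We prove its convergence in
Theorem \ref{T:trace}.

\subsection{Lattices, indices, and volumes}\label{S:volumes}
We recall the remaining definitions of \cite{FGHP,GP} and check that they make
sense. A \emph{lattice} is an $A[G]$-submodule of $V$ spanned over $A$ by a
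$k_\infty$-basis of $V$; equivalently, it is a discrete and cocompact
$A[G]$-submodule. A lattice that is $A[G]$-projective has constant rank $d$.
It is therefore free, that is, of the form $gL$ with
$g\in\GL_d(R((t^{-1})))$. Note that
$V/gL\simeq(k_\infty/A)^d\otimes_{\F_q}R$ is $R$-free.

The \emph{index} of two free lattices $\Lambda_1$ and $\Lambda_2=g\Lambda_1$ is
$[\Lambda_1:\Lambda_2]_G=\det(g)^+$. It is transitive. If
$\Lambda_2\subseteq\Lambda_1$, then $\Lambda_1/\Lambda_2$ is $R$-projective,
being the kernel of the surjection $V/\Lambda_2\to V/\Lambda_1$ of free
$R$-modules. Its Fitting ideal is generated by $\det g$, whence
\begin{equation}\label{E:index}
[\Lambda_1:\Lambda_2]_G=|\Lambda_1/\Lambda_2|_G.
\end{equation}

\begin{definition}\label{D:volume}
Let $M$ be a compact $A[G]$-module that is $R$-projective (equivalently,
$G$-cohomologically trivial), given with an exact sequence
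\[
0\longrightarrow V/\Lambda\longrightarrow M\longrightarrow H\longrightarrow0
\]
of topological $A[G]$-modules, where $\Lambda$ is a lattice and $H$ is finite.
An \emph{admissible pair} $(s,\Lambda')$ consists of an $A$-linear section
$s\colon H\to M$ and a projective lattice $\Lambda'\supseteq\Lambda$ such that
$B'=\Lambda'/\Lambda\oplus s(H)$ is $G$-stable. Relative to a fixed projective
lattice $\Lambda_0$, the \emph{volume} of $M$ is
\[
\Vol(M)=|B'|_G\,/\,[\Lambda':\Lambda_0]_G .
\]
\end{definition}

Here $M/B'\simeq V/\Lambda'$ is $R$-free, so $B'$ is $R$-projective and
$|B'|_G$ is defined. Admissible pairs exist. A section $s$ exists because
$V/\Lambda$ is $A$-divisible. The dense subspace $k\Lambda$ contains a
$k_\infty[G]$-basis of $V$, which spans a free lattice $\Lambda_1$ with
$k\Lambda_1=k\Lambda$. The finitely many elements $\sigma s(y)-s(\sigma y)$,
for $\sigma\in G$ and $y\in H$, are $A$-torsion and so lie in
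$k\Lambda/\Lambda$. Thus $\Lambda'=a^{-1}\Lambda_1$ works for sufficiently
divisible $a\in A$.

Two such modules concern us, and both have underlying $R$-module $V/L$. The
first is $\Lie_E(K_\infty)/\Lie_E(\cM)$, with $\Lambda=L$ and $H=0$. By
\eqref{E:index}, its volume is $[\Lambda_0:L]_G$ for any choice of $\Lambda'$.
The second is
\[
X=E(K_\infty)/E(\cM).
\]
By Lemma \ref{L:small}, the map $\Exp_E\colon V\to X$ is open and locally
injective. As $X$ is compact, the cokernel $H(E/\cM)$ is finite and the kernel
$\Exp_E^{-1}(E(\cM))$ is discrete and cocompact (this is the argument of
\cite{T10}). This supplies the exact sequence for $X$. If $(s,\Lambda')$ is
admissible for $X$, then
\begin{equation}\label{E:ratio}
\frac{\Vol(E(K_\infty)/E(\cM))}{\Vol(\Lie_E(K_\infty)/\Lie_E(\cM))}
=[L:\Lambda']_G\,|B'|_G .
\end{equation}
Theorem \ref{T:volume} will show, in particular, that this does not depend on
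the pair.

\subsection{Main results}
Our aim is a simpler proof of the following theorem.

\begin{theorem}[the ETNF for $t$-modules; Green--Popescu \cite{GP}]\label{T:ETNF}
Let $\cM$ be a taming module, or more generally a module satisfying Definition
\ref{D:taming}(1). Then the product $\Theta_{K/F}^{E,\cM}(0)$ converges in
$1+t^{-1}\F_q[G][[t^{-1}]]$, and
\[
\Theta_{K/F}^{E,\cM}(0)
=\frac{\Vol(E(K_\infty)/E(\cM))}{\Vol(\Lie_E(K_\infty)/\Lie_E(\cM))}.
\]
\end{theorem}

For trivial $G$ this is the class number formula of Taelman \cite{T12}, as
extended to $t$-modules by Fang \cite{Fang15} and Demeslay \cite{Dem}. For
Drinfeld modules and arbitrary abelian $G$ it is due to Ferrara, Green, Higgins
and Popescu \cite{FGHP}.

We compare each side with a third quantity. The truncated operator $\pi_m\phi$
acts on $L_m/L$, which is $R$-free of rank $md$. Put
\[
\chi_m(Z)=\det(1-Z\pi_m\phi\mid L_m/L)\in1+ZR[Z].
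\]

\begin{theorem}[limit formula]\label{T:limit}
Both sides of the formula in Theorem \ref{T:ETNF} are equal to
$\lim_{m\to\infty}\chi_m(t^{-1})$.
\end{theorem}

For example, let $K=F=k$ and $\phi=t+\tau$. Then $\pi_q\phi$ permutes
$t^{-1},\dots,t^{-q}$ cyclically, so $\chi_q(t^{-1})=1-t^{-q}$. These are the
first two terms of the Carlitz zeta value $\sum_{a\text{ monic}}1/a$.

\begin{remark}[earlier proofs]
The proofs in \cite{FGHP,GP} follow \cite{T12}, as does the non-abelian
generalization for Drinfeld modules in \cite{FMM}. They construct determinants
of nuclear operators on compact modules, using a second taming module at
infinity. A trace formula is then proved by localization and Anderson's
commutator factorization \cite{And00}, and a volume formula by another
commutator factorization.

For trivial $G$ and more general rings $A$ there are two other approaches.
Mornev \cite{Mor} uses shtuka cohomology. Angl\`es, Ngo Dac and Tavares Ribeiro
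\cite{ANT} use modules of units with an extra variable, and Caruso, Gazda and
Lucas \cite{CGL} have recently streamlined this method through a projectivity
theorem for those modules. Beaumont \cite{Bea} combined the extra variable with
nuclear determinants, and obtained an equivariant formula at $z=1$ under
additional hypotheses.

The proof below needs no nuclear determinants, commutator factorizations or
deformed unit modules, and no separate estimate of the Euler factors.
\end{remark}

\begin{remark}[borrowed ideas]
The division into a trace formula and a volume formula is Taelman's \cite{T12},
and so is the idea of perturbing one lattice to make it commensurable with
another. The deformation $\tau\mapsto z\tau$ is due to Angl\`es and Tavares
Ribeiro \cite{ATR}. Using it together with a highly divisible ideal, which
removes Euler factors, is the strategy of \cite{ANT} and \cite{CGL}; these are
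the works closest to our proof of Theorem \ref{T:trace}. The removal of Euler
factors also appears in \cite[\S4.3]{GP}. What we add is the use of the
polynomials $\chi_m$, and the reduction of both formulas to Lemma
\ref{L:key}.
\end{remark}

In \S\ref{S:trace} we prove Lemma \ref{L:key} and apply it with the formal
exponential to obtain the Euler product. In \S\ref{S:volume} we apply it with
the analytic exponential to obtain the volume. Section \ref{S:main} concludes
the proof and records the usual consequences.

\section{Truncated Operators and the Trace Formula}\label{S:trace}

For a nonzero ideal $\ff\subseteq\cO_F$ we have
\[
V/\ff L=C\oplus U_m,\qquad C=L_m/\ff L .
\]
The module $C\simeq(L/\ff L)\oplus R^{md}$ is free of finite rank, and $\pi_m$
is the projection onto it. An operator need not preserve $C$. The next lemma
says that if it preserves a nearby complement of $U_m$, then its characteristic
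polynomial on that complement is close to that of its truncation. The reason is
that the operator moves the last digits by at most one place at a time.

In the lemma, $S=R[z]/(z^{D+1})$ for some $D\geq0$, and the modules $V$,
$\ff L$, $L_m$, $U_j$, $C$ are understood to be tensored with $S$ over $R$. The
case $D=0$ is that of $R$ itself.

\begin{lemma}[comparison of complements]\label{L:key}
Let $m\geq N\geq1$. Let $\psi$ be an $S$-linear endomorphism of $V/\ff L$, and
let $B$ be a $\psi$-stable $S$-submodule. Suppose that
\begin{enumerate}
\item[(a)] $\psi(U_j)\subseteq U_{j-1}$ for all $j>m-N$;
\item[(b)] $V/\ff L=B\oplus U_m$;
\item[(c)] $C\cap U_{m-N}\subseteq B+U_{m+1}$.
\end{enumerate}
Then $B\simeq C$ as $S$-modules, and
\[
\det(1-Z\psi\mid B)\equiv\det(1-Z\pi_m\psi\mid C)\pmod{Z^{N+1}}.
\]
\end{lemma}

\begin{proof}
For $1\leq j\leq N$, let $W_j=C\cap U_{m-j}=\pi_m(U_{m-j})$ be the span of the
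last $j$ digits. In particular $W_1=t^{-m}S^d$ and
$C=W_1\oplus L_{m-1}/\ff L$.

By (b), $B$ is the graph $\{x+h(x):x\in C\}$ of a linear map
$h\colon C\to U_m$. By (c), $h(W_N)\subseteq U_{m+1}$. The isomorphism
$\pi_m\colon B\to C$ has inverse $1+h$, so it carries $\psi|_B$ to
$\alpha+\delta$, where $\alpha=\pi_m\psi|_C$ and $\delta=\pi_m\psi h$. By (a),
\[
\delta(C)\subseteq W_1,\qquad \delta(W_N)=0,\qquad
\alpha(W_j)\subseteq W_{j+1}\quad(1\leq j<N).
\]
Over $S[Z]/(Z^{N+1})$ we can write
\[
1-Z(\alpha+\delta)=(1-\varepsilon)(1-Z\alpha),\qquad
\varepsilon=\sum_{j=0}^{N-1}Z^{j+1}\delta\alpha^j .
\]
Each $\delta\alpha^j$ in this sum maps $C$ into $W_1$ and kills $W_1$. Hence
$1-\varepsilon$ is block triangular with identity blocks on the diagonal, and
its determinant is $1$.
\end{proof}

\begin{theorem}[trace formula]\label{T:trace}
The Euler product $\Theta_{K/F}^{E,\cM}(0)$ converges in any order, the
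sequence $\chi_m(t^{-1})$ converges, and
\[
\Theta_{K/F}^{E,\cM}(0)=\lim_{m\to\infty}\chi_m(t^{-1}).
\]
\end{theorem}

\begin{proof}
For a nonzero ideal $\ff\subseteq\cO_F$, put
\[
\theta_\ff(Z)=\frac{\det(1-Z\partial\mid L/\ff L)}{\det(1-Z\phi\mid L/\ff L)}
\in1+ZR[[Z]].
\]
By \eqref{E:size}, the Euler factor at $v$ is $\theta_v(t^{-1})$. For $i\geq1$
we have $\tau(v^iL)\subseteq v^{i+1}L$, so $\phi$ and $\partial$ agree on the
free $R$-module $v^iL/v^{i+1}L$. With the Chinese remainder theorem, this gives
$\theta_\ff=\prod_{v\mid\ff}\theta_v$.

Fix $N\geq1$ and put $D=N\ell$. Choose a nonzero ideal $\ff_N$ such that
$\ff_Ne_i\subseteq\Mat_n(\cO_F)$ for $i\leq D$. Every finite set of primes
containing the divisors of $\ff_N$ is the set of prime divisors of some
$\ff\subseteq\ff_N$. So all the assertions will follow if we prove that, for
$m\gg0$,
\begin{equation}\label{E:goal}
\chi_m\equiv\theta_\ff\pmod{Z^{N+1}}\qquad
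\text{for every nonzero ideal }\ff\subseteq\ff_N .
\end{equation}

Extend scalars to $S=R[z]/(z^{D+1})$, with $\tau$ acting $S$-linearly, and put
\[
\psi=\partial+\sum_{i=1}^{\ell}z^iM_i\tau^i,\qquad
e=1+\sum_{i=1}^{D}z^ie_i\tau^i .
\]
Comparing terms of equal degree in $\tau$ in \eqref{E:exp} gives
$e\partial=\psi e$. Both $\psi$ and $e$ act on $V/\ff L$; for $e$ this is
because
\[
e_i\tau^i(\ff L)\subseteq e_i\ff^2L\subseteq\ff L\qquad(1\leq i\leq D).
\]
By Lemma \ref{L:small}, once $m$ is large (independently of $\ff$), the
operator $\psi$ satisfies (a) and
\begin{equation}\label{E:close}
(e-1)(U_{m-N})\subseteq U_{m+1}.
\end{equation}
Since $e-1$ is divisible by $z$, it is nilpotent. So $e$ is an automorphism of
$V/\ff L$ and of $U_m$, and $B=e(C)$ satisfies (b). It satisfies (c) by
\eqref{E:close}. As $C$ is $\partial$-stable, $B$ is $\psi$-stable and $e$
carries $\partial|_C$ to $\psi|_B$. Lemma \ref{L:key} now gives
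\[
\det(1-Z\pi_m\psi\mid C)\equiv\det(1-Z\partial\mid C)
\pmod{z^{D+1},\,Z^{N+1}}.
\]

We may compute both determinants over $R[z]$. There the matrix of $\pi_m\psi$
has entries of degree at most $\ell$ in $z$. Hence, for $j\leq N$, the
coefficient of $Z^j$ on either side has degree at most $j\ell\leq D$ in $z$.
The congruence thus holds modulo $Z^{N+1}$ alone, and we may set $z=1$:
\[
\det(1-Z\pi_m\phi\mid L_m/\ff L)\equiv\det(1-Z\partial\mid L_m/\ff L)
\pmod{Z^{N+1}}.
\]
Both operators preserve $L/\ff L$, on which $\pi_m\phi=\phi$. On the quotient
$L_m/L$ the operator $\partial$ is nilpotent. Therefore
\[
\det(1-Z\phi\mid L/\ff L)\cdot\chi_m(Z)\equiv\det(1-Z\partial\mid L/\ff L)
\pmod{Z^{N+1}},
\]
which is \eqref{E:goal}.
\end{proof}

\section{Volume Formula}\label{S:volume}

We now apply Lemma \ref{L:key} to $\phi$ acting on $X=V/L$. The stable
complement comes from enlarging an admissible lattice until it is close to
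$L_m$.

\begin{theorem}[volume formula]\label{T:volume}
Let $(s,\Lambda')$ be an admissible pair for $X$, and let $B'\subseteq X$ be as
in Definition \ref{D:volume}. Then
\[
[L:\Lambda']_G\,|B'|_G=\lim_{m\to\infty}\chi_m(t^{-1}).
\]
\end{theorem}

\begin{proof}
Write $\Lambda'=gL$, and let $P_m\in\Mat_d(R[t])$ be the polynomial part of the
matrix $t^mg$. Then $t^{-m}P_m\to g$. So $P_m$ is invertible over
$R((t^{-1}))$ for large $m$, and $u_m=t^mgP_m^{-1}$ tends to $1$. Fix $N\geq1$.
By this and Lemma \ref{L:small}, for all large $m$ the operator $\phi$
satisfies (a), the map $\Exp_E$ is bijective on $U_m$, and
\begin{equation}\label{E:close2}
u_m\in1+t^{-N-1}\Mat_d(R[[t^{-1}]]),\qquad
(\Exp_E-1)(U_{m-N})\subseteq U_{m+1}.
\end{equation}

Consider the free lattice
\[
\Lambda_m=u_mL_m=gP_m^{-1}L\supseteq gL=\Lambda'
\]
and the finite $A[G]$-submodule $B_m=B'+\Exp_E(\Lambda_m)$ of $X$. The
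exponential induces an $A[G]$-isomorphism $V/\Lambda'\simeq X/B'$, and hence
$A[G]$-isomorphisms
\begin{equation}\label{E:isos}
V/\Lambda_m\simeq X/B_m,\qquad \Lambda_m/\Lambda'\simeq B_m/B'.
\end{equation}

We check (b) and (c) for $B_m$. Since $u_mU_m=U_m$, we have
$V=\Lambda_m\oplus U_m$. The first isomorphism in \eqref{E:isos} then gives
\[
X=B_m\oplus\Exp_E(U_m)=B_m\oplus U_m,
\]
which is (b). If $x\in L_m\cap U_{m-N}$, then $\Exp_E(u_mx)$ lies in $B_m$, and
\eqref{E:close2} gives
\[
\Exp_E(u_mx)\equiv u_mx\equiv x\pmod{U_{m+1}},
\]
which is (c). Apply Lemma \ref{L:key} with $S=R$ and $\ff=\cO_F$. It shows that
$B_m$ is $R$-free of rank $md$ and, by \eqref{E:size}, that
\[
t^{-md}|B_m|_G\equiv\chi_m(t^{-1})\pmod{t^{-N-1}R[[t^{-1}]]}.
\]

Finally, \eqref{E:index} and the second isomorphism in \eqref{E:isos} give
$|B_m|_G=[\Lambda_m:\Lambda']_G\,|B'|_G$. Also
$[L:\Lambda_m]_G=t^{-md}\det u_m$, because this element is already monic. Thus
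\[
[L:\Lambda']_G\,|B'|_G=[L:\Lambda_m]_G\,|B_m|_G
=\det(u_m)\cdot t^{-md}|B_m|_G\equiv\chi_m(t^{-1})
\]
modulo $t^{-N-1}R[[t^{-1}]]$, for all large $m$. As $N$ was arbitrary, the
theorem follows.
\end{proof}

\section{Main Results}\label{S:main}

\subsection{The Equivariant Tamagawa Number Formula}

\begin{proof}[Proof of Theorems \ref{T:ETNF} and \ref{T:limit}]
By Theorem \ref{T:trace}, the Euler product converges to
$\lim_m\chi_m(t^{-1})\in1+t^{-1}R[[t^{-1}]]$. By Theorem \ref{T:volume} and
\eqref{E:ratio}, the quotient of volumes equals the same limit.
\end{proof}

The corollaries below are deduced as in \cite[\S4]{GP}. The first is also due
to Fang \cite{Fang22}.

\begin{corollary}
If $p\nmid|G|$, then
\[
\Theta_{K/F}^{E,\cO_K}(0)
=[\Lie_E(\cO_K):\Exp_E^{-1}(E(\cO_K))]_G\cdot|H(E/\cO_K)|_G .
\]
\end{corollary}

\begin{proof}
Averaging over $G$ shows that $\cO_K$ is $\cO_F[G]$-projective, that every
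lattice is projective, and that $s$ can be chosen $G$-equivariant. So we may
take $\cM=\cO_K$ and $\Lambda'=\Exp_E^{-1}(E(\cO_K))$ in \eqref{E:ratio}, and
then $B'\simeq H(E/\cO_K)$.
\end{proof}

\subsection{The refined Brumer--Stark theorem}
Let $H(E/\cO_K)$ denote, for any $G$, the cokernel of
$\Exp_E\colon V\to E(K_\infty)/E(\cO_K)$.

\begin{corollary}
For every admissible pair $(s,\Lambda')$ for $E(K_\infty)/E(\cM)$,
\[
[\Lie_E(\cM):\Lambda']_G^{-1}\cdot\Theta_{K/F}^{E,\cM}(0)\in
\Fitt^0_{A[G]}H(E/\cM)\subseteq\Fitt^0_{A[G]}H(E/\cO_K).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{T:ETNF} and \eqref{E:ratio}, the element on the left is
$|B'|_G\in\Fitt^0_{A[G]}B'$. Fitting ideals increase along the $A[G]$-linear
surjections $B'\to H(E/\cM)\to H(E/\cO_K)$.
\end{proof}

\subsection{Imprimitive $L$-values}
Because Definition \ref{D:taming}(2) was not used, the formula with an
arbitrary finite set of Euler factors removed is a special case of Theorem
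\ref{T:ETNF}. For sets larger than the wild locus, its proof is left to the
reader in \cite[\S4.3]{GP}.

\begin{corollary}
Let $\Sigma\subseteq\MSpec(\cO_F)$ be a finite set containing the support of
$\cO_K/\cM$. Suppose that $E(\cM/v\cM)\simeq\Lie_E(\cM/v\cM)$ as
$A[G]$-modules for all $v\in\Sigma$. Then
\[
\prod_{v\notin\Sigma}\frac{|\Lie_E(\cO_K/v\cO_K)|_G}{|E(\cO_K/v\cO_K)|_G}
=\frac{\Vol(E(K_\infty)/E(\cM))}{\Vol(\Lie_E(K_\infty)/\Lie_E(\cM))}.
\]
\end{corollary}

\begin{proof}
The factors of $\Theta_{K/F}^{E,\cM}(0)$ at $v\in\Sigma$ equal $1$, and
$\cM/v\cM=\cO_K/v\cO_K$ for $v\notin\Sigma$.
\end{proof}

\end{document}
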